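\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\hu}{\hat u}
\newcommand{\tc}{t_{0,\mathrm{crit}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inn}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Orthogonal polynomials in the normal matrix model with a cut-off: stars, trees, and the critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotics of the planar orthogonal polynomials of the cut-off normal matrix model, inside the droplet as well as outside. For a monomial potential of any degree and an explicit circular cut-off, we prove strong asymptotics in the complement of a star at all times up to and including the critical time. We prove the same for the multiple orthogonal polynomials of Kuijlaars and L\'opez-Garc\'ia, whose theorem we extend to all degrees, to the maximal open range of endpoints, and to the critical time. Other cut-offs with the same droplet can destroy the limiting zero distribution. For an arbitrary nonzero Elbau--Felder potential and small time, we prove Elbau's conjecture that the zeros accumulate on a tree.
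\end{abstract}

\section{Introduction}

\subsection{The normal matrix model with a cut-off}

Let $V(z)=\sum_{k\ge1}t_kz^k/k$ be a polynomial, let $t_0>0$, and put
\[
\cV(z)=|z|^2-2\re V(z),\qquad N=n/t_0 .
\]
The weight $e^{-N\cV}$ is not integrable if $\deg V\ge3$. Elbau and Felder \cite{EF} therefore confine the eigenvalues of the $n\times n$ normal matrix model to a compact set $D$, the \emph{cut-off}. The model is then governed by the scalar product
\[
\langle f,h\rangle_D=\int_D f\bar h\,e^{-N\cV}\,dA,\qquad \|f\|_D^2=\langle f,f\rangle_D .
\]
Its monic orthogonal polynomial $Q_{n,n}$ of degree $n$ is the average characteristic polynomial. Suppose that
\begin{equation}\label{EF}
t_1=0,\qquad |t_2|<1,\qquad 0\in\inn D,\qquad \cV>0\ \text{ on }D\setminus\{0\}.
\end{equation}
Then, for small $t_0$, the eigenvalues fill a droplet $\Omega$ of area $\pi t_0$, which evolves by Laplacian growth \cite{EF}.

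The zeros of $Q_{n,n}$ are expected to behave differently. Elbau \cite{El} identified their limiting distribution on the assumption that they concentrate on a tree-like graph, and computed it for the cubic potential. He conjectured that for small $t_0$ they accumulate on a tree strictly inside $\Omega$, with a distribution that has the same exterior potential as the normalized area of $\Omega$. We follow the formulation in \cite[Section 1]{BK}.

\subsection{Orthogonality on a star}

Bleher and Kuijlaars \cite{BK} replaced the scalar product by a form on contours and analyzed the cubic case. See \cite{KT,BS} for the supercritical regime and for an added linear term. Kuijlaars and L\'opez-Garc\'ia \cite{KL} treated the monomial potential, which after scaling is
\begin{equation}\label{mono}
V(z)=\frac{z^{d+1}}{d+1},\qquad d\ge2 .
\end{equation}
Put $\alpha=\pi/(d+1)$ and $\omega=e^{2i\alpha}$, and let $\Gamma_\ell$ run from $e^{(2\ell-1)i\alpha}\infty$ to $e^{(2\ell+1)i\alpha}\infty$. By applying Green's theorem and discarding the integral over $\partial D$, they arrive at the form
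\begin{equation}\label{star}
B(f,h)=\frac1{2i}\sum_{\ell=0}^d\int_0^{\omega^\ell\hat x}dz\int_{\Gamma_{-\ell}}ds\;f(z)\overline{h(\bar s)}\,e^{-N(sz-V(z)-V(s))}.
\end{equation}
Let $\cP_n$ denote the polynomials of degree at most $n$. The monic polynomial $P_{n,n}$ of degree $n$ with $B(P_{n,n},\cP_{n-1})=0$ is multiple orthogonal on a star. The main result of \cite{KL}, Theorem 2.3 there, gives its strong asymptotics outside a smaller star with endpoints $\omega^\ell x^*$. It assumes that $t_0$ is subcritical, that $d$ divides $n$, and that $\hat x>x^*$ is sufficiently close to $x^*$. In these works the relation to $Q_{n,n}$ is heuristic.

\subsection{Aim of the paper}

For planar orthogonal polynomials with general weights and smooth droplets, Hedenmalm and Wennman \cite{HW} obtained a full expansion outside the droplet and near its boundary. Hedenmalm \cite{He} recently extended it to a thin fixed collar inside the droplet. Results that reach the zeros are known for special weights, such as Gaussians with point charges \cite{BBLM,LY,KKL}.

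Our aim is to reach the zeros of $Q_{n,n}$ itself, and to remove the restrictions in \cite{KL}. We use no Riemann--Hilbert problem. Instead we bound the polynomial at a point $x$ of the star or tree. We write its value with the reproducing kernel of the Fock space, and subtract a polynomial approximation of that kernel. The approximation is made on a contour \emph{outside} the droplet, through the Schwarz reflections of $x$. The resulting bound is sharp enough to continue the exterior asymptotics inward.

Several ingredients are borrowed. Local reproducing kernels with $\bar\partial$-corrections are standard for Bergman kernels \cite{BBS}, and a related Fourier--Laplace duality appears in the two-matrix model \cite{BEH}. The trial polynomials and the Laplace expansion of Section \ref{sec:exp} follow the ideas of \cite{HW}. At the critical time we use Szeg\H o's classical extremal argument.

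\section{Statement of results}

\subsection{The droplet and its skeleton}

The droplet is a compact set $\Omega$ whose exterior is the conformal image of $|w|>1$ under a Laurent polynomial $\psi(w)=rw+\sum_{j\ge0}a_jw^{-j}$, $r>0$. Put $\phi=\psi^{-1}$ and $\psi^\sharp(w)=\overline{\psi(1/\bar w)}$. The Schwarz function $\xi_1=\psi^\sharp\circ\phi$ satisfies $\xi_1=V'+t_0/z+O(z^{-2})$ at infinity. Define
\[
H(w)=\tfrac12|\psi(1)|^2+\re\int_1^w\psi^\sharp\,d\psi,\qquad u=H\circ\phi,\qquad W(z)=|z|^2-2u(z).
\]
Then $H$ is harmonic in $\C\setminus\{0\}$, $2\partial u=\xi_1$, and $W$ vanishes with its gradient on $\partial\Omega$. The Schwarz reflection principle, applied to $H-\frac12\re(\psi\psi^\sharp)$, gives
\begin{equation}\label{refl}
H(w)+H(1/\bar w)=\re\big(\psi(w)\psi^\sharp(w)\big).
\end{equation}

\begin{definition}
A cut-off $D$ is \emph{admissible} if $\Omega\subset\inn D$ and $W>0$ on $D\setminus\Omega$. A \emph{skeleton} is a finite tree $\Sigma^*\subset\Omega$ of analytic arcs such that $\phi$ continues analytically to $\C\setminus\Sigma^*$ and $u$ extends to a continuous subharmonic function on $\C$.
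\end{definition}

Admissibility is the strict variational inequality that makes $\Omega$ the droplet for $D$. Given a skeleton, let $\mu^*=\Delta u/(2\pi t_0)$ and $g(z)=\int\log(z-s)\,d\mu^*(s)$. Then $u=\re V+t_0\re g+c_0$ for a real constant $c_0$. The probability measure $\mu^*$ has the same potential outside $\Omega$ as the normalized area of $\Omega$.

\begin{definition}
Monic polynomials $p_n$ of degree $n$ have \emph{strong asymptotics} if
\begin{equation}\label{SA}
p_n(z)=\big(r\phi'(z)\big)^{1/2}e^{ng(z)}\,(1+o(1))
\end{equation}
uniformly on compact subsets of $\overline\C\setminus\Sigma^*$. They have a \emph{full expansion} if, for every $J$, the term $o(1)$ equals $\sum_{1\le j<J}N^{-j}X_j(\phi(z))+O(N^{-J})$. Here the $X_j$ are rational functions with poles only at $0$ and at the zeros of $\psi'$.
\end{definition}

If \eqref{SA} holds, then all zeros accumulate on $\Sigma^*$. The normalized zero counting measures $\nu(p_n)$ then tend weakly to $\mu^*$, since any weak limit has the same potential as $\mu^*$ almost everywhere.

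\subsection{Planar polynomials for a monomial potential}

Let $V$ be given by \eqref{mono}, and put
\[
r_c=d^{-1/(d-1)},\qquad \tc=(1-\tfrac1d)r_c^2,\qquad x_c=(1+\tfrac1d)r_c .
\]
For $0<t_0\le\tc$, let $r\in(0,r_c]$ solve $t_0=r^2-dr^{2d}$. As in \cite{KL},
\[
\psi(w)=r(w+aw^{-d}),\qquad a=r^{d-1},\qquad \rho=(da)^{1/(d+1)}\le1,\qquad x^*=\psi(\rho).
\]
The star $\Sigma^*=\bigcup_\ell[0,\omega^\ell x^*]$ is a skeleton, and $\mu^*$ is the first component of the vector equilibrium measure of \cite{KL}. The prefactor in \eqref{SA} is $(1-(\rho/\phi)^{d+1})^{-1/2}$. At $t_0=\tc$ the droplet has cusps at the points $\omega^\ell x_c$, and $x^*=x_c$.

\begin{theorem}\label{thm:disc}
Let $d\ge2$ and $0<t_0\le\tc$, and take the cut-off $D_0=\{|z|\le x_c\}$. Then $Q_{n,n}$ has strong asymptotics. If $t_0<\tc$, it has a full expansion.
\end{theorem}

Admissible cut-offs all give the same droplet, but they need not give the same zeros.

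\begin{theorem}\label{thm:cut}
Let $d\ge2$ and $0<t_0<\tc$.
\begin{enumerate}
\item[\rm(a)] Let $D$ be admissible with piecewise smooth boundary. Then $Q_{n,n}$ has a full expansion if
\begin{equation}\label{C}
W(x)\le W(z)+|z-x|^2\qquad\text{for all }x\in\Sigma^*,\ z\in\partial D .
\end{equation}
\item[\rm(b)] Suppose that the inequality in \eqref{C} fails for some $x\in\Sigma^*$ and some $z\in\inn D_0\setminus\Omega$. Then every neighborhood of $z$ contains an open triangle $K$ such that, for the admissible cut-off $D_0\setminus K$, no subsequence of $\nu(Q_{n,n})$ tends to $\mu^*$.
\item[\rm(c)] There is an admissible closed Jordan domain, invariant under $z\mapsto\omega z$ and $z\mapsto\bar z$, for which no subsequence of $\nu(Q_{n,n})$ tends to $\mu^*$.
\end{enumerate}
\end{theorem}

\subsection{The polynomials on a star}

For $x\ge x^*$, let $w_2\in(0,\rho]$ solve $\psi(w_2)=x$, and put
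\[
\xi_2(x)=\psi(1/w_2),\qquad \sigma(x)=\int_{x^*}^x(\xi_1-\xi_2)\,ds .
\]
If $t_0<\tc$, then $\sigma$ has exactly one zero $x^{**}>x^*$, and $x^{**}>x_c$ (Section \ref{sec:geo}). On the positive axis, the variational inequality of \cite{KL} is strict precisely on $(x^*,x^{**})$.

\begin{theorem}\label{thm:star}
Let $d\ge2$.
\begin{enumerate}
\item[\rm(a)] If $0<t_0<\tc$ and $x^*<\hat x<x^{**}$, then $P_{n,n}$ exists and is unique for all large $n$, and it has a full expansion.
\item[\rm(b)] If $0<t_0<\tc$ and $\hat x>x^{**}$, then \eqref{SA} fails for $P_{n,n}$ along every subsequence.
\item[\rm(c)] If $t_0=\tc$ and $\hat x=x^*$, then $P_{n,n}$ exists and is unique for all large $n$, and it has strong asymptotics.
\end{enumerate}
\end{theorem}

Part (a) contains \cite[Theorem 2.3]{KL}. We do not treat the endpoints $\hat x=x^*,x^{**}$ in (a), and we give no rate of convergence at the critical time.

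\subsection{General potentials}

\begin{theorem}[Elbau's conjecture]\label{thm:gen}
Let $V\not\equiv0$ be a polynomial and let $D$ be a compact set such that \eqref{EF} holds. For all sufficiently small $t_0$ there is a skeleton $\Sigma^*\subset\inn\Omega$ for which $Q_{n,n}$ has a full expansion. In particular, the zeros accumulate on the tree $\Sigma^*$, and $\nu(Q_{n,n})\to\mu^*$.
\end{theorem}

\subsection{Outline of the paper}

Section \ref{sec:gen} contains estimates valid for any potential. Section \ref{sec:geo} studies $u$ in the monomial case. Sections \ref{sec:sub} and \ref{sec:crit} treat the subcritical and the critical case, and Section \ref{sec:tree} proves Theorem \ref{thm:gen}. Throughout, $n$ is large. The positive constants $c,C,A$ may change from line to line, and do not depend on $n$, on the polynomial $f$, or on the point $x\in\Sigma^*$.

\section{Estimates for a general potential}\label{sec:gen}

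We assume that a skeleton exists, and that $\Omega$ either has an analytic boundary or is the critical droplet of \eqref{mono}.

\subsection{Two norms}

Let $\hu=|z|^2/2$ on $\Omega$ and $\hu=u$ elsewhere. Then $\varphi=\hu-\re V$ is Lipschitz and subharmonic, and equals $t_0\log|z|+O(1)$ at infinity. Put
\[
E=e^{ng+Nc_0},\qquad \tilde f=fe^{NV},\qquad \|f\|_{\hu}=\sup_\C|\tilde f|e^{-N\hu},\qquad \|f\|_u=\sup_\C|\tilde f|e^{-Nu}=\sup_\C|f/E| .
\]
Note that $|E|^2e^{-N\cV}=e^{-NW}$. For $f\in\cP_n$, the supremum $\|f\|_u$ is attained on $\Sigma^*$, by the maximum principle. If $W\ge0$ on $D\setminus\Omega$, then $\|f\|_D\le C\|f\|_{\hu}$ for every function $f$.

\begin{lemma}\label{lem:basic}
{\rm(a)} For $f\in\cP_n$ we have $\|f\|_{\hu}\le CN^2\|f\|_\Omega$.

{\rm(b)} If $\beta$ is bounded and supported in a fixed disc, there is a continuous $v$ with $\bar\partial v=\beta$, $v=O(z^{n-1})$ at infinity, and $\|v\|_{\hu}\le CN\|\beta\|_{\hu}$.
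\end{lemma}

\begin{proof}
(a) By the maximum principle, $\|f\|_{\hu}$ is attained at some $z_0\in\Omega$. Since $\varphi$ is Lipschitz, $|f|\le C|f(z_0)|$ for $|z-z_0|\le1/N$. Cauchy's estimate gives $|f|\ge|f(z_0)|/2$ for $|z-z_0|\le c/N$. This disc meets $\Omega$ in area at least $cN^{-3}$.

(b) The function $\Psi=2(n-1)\varphi/t_0$ is subharmonic. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} gives a solution with
\[
\int|v|^2e^{-\Psi}(1+|z|^2)^{-2}dA\le\int|\beta|^2e^{-\Psi}dA .
\]
As $v$ is holomorphic near infinity, this forces $v=O(z^{n-1})$. On a fixed disc, $\Psi-2N\varphi$ is bounded, and the Cauchy--Pompeiu formula gives
\[
|v(z)|\le CN\|v\|_{L^2(U)}+CN^{-1}\sup_U|\beta|,\qquad U=\{|\zeta-z|<1/N\}.
\]
This proves the bound on a large disc. Outside it, apply the maximum principle to $v/E$.
\end{proof}

\subsection{From a polynomial bound to a full expansion}\label{sec:exp}

In this subsection $\Sigma^*\subset\inn\Omega$ and $D$ is admissible. Fix $\epsilon$ so small that $\psi$ is univalent on $|w|\ge1-3\epsilon$ with image disjoint from $\Sigma^*$, that the image of $||w|-1|\le3\epsilon$ lies in $D$, and that $W\circ\psi\ge c(|w|-1)^2$ on this annulus. Let $\chi_0$ be a smooth function that equals $1$ on $\psi(|w|\ge1-\epsilon)$ and $0$ off $\psi(|w|>1-2\epsilon)$.

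For $F$ bounded and holomorphic on $\psi(|w|>1-3\epsilon)$, apply Lemma \ref{lem:basic}(b) with $\beta=FE\,\bar\partial\chi_0$. We obtain a trial polynomial $T_F=\chi_0FE-v\in\cP_n$ with
\begin{equation}\label{trial}
(T_F/E)(\infty)=F(\infty),\qquad \|T_F-\chi_0FE\|_{\hu}\le Ce^{-cN}\sup|F| .
\end{equation}
In particular $\|T_F\|_{\hu}\le C\sup|F|$, and $T_F\in\cP_{n-1}$ if $F(\infty)=0$.

\begin{proposition}\label{prop:exp}
Let $f=e^{Nc_0}p_n$, with $p_n$ monic of degree $n$. Suppose that $\|f\|_u+\|f\|_{\hu}\le CN^A$, and that $|\langle f,h\rangle_D|\le Ce^{-cN}\|h\|_{\hu}$ for all $h\in\cP_{n-1}$. Then $p_n$ has a full expansion.
\end{proposition}

\begin{proof}
Write $f/E=(r\phi')^{1/2}X(\phi)$. Then $X(\infty)=1$, and $X=O(N^A)$ on $|w|\ge1-3\epsilon$. For $|w_0|\ge2$, let $Y(w)=1/(\bar w_0w-1)$ and $F=(r\phi')^{1/2}Y(\phi)$. Taking $h=T_F$ gives
\begin{equation}\label{lap}
\int_{||w|-1|<\epsilon}X\,\overline Y\,|\psi'|\,e^{-NW\circ\psi}\,dA=O(e^{-cN}).
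\end{equation}

Let $\mathcal R$ be the ring of rational functions with poles only at $0$, $\infty$, the zeros of $\psi'$, and the reflections of these zeros in the unit circle. Put $w=e^t\eta$ with $|\eta|=1$. Then $W\circ\psi=2|\psi'(\eta)|^2t^2+O(t^3)$. The Taylor coefficients in $t$ of $W\circ\psi$ and of $|\psi'(w)/\psi'(\eta)|$ belong to $\mathcal R$, and so does $|\psi'(\eta)|^{-2}$.

Apply Laplace's method in $t$. Then integrate by parts on the circle to remove all derivatives from $Y$. Integration against $\overline Y$ evaluates at $w_0$ the projection $\mathbf P$ onto negative Fourier modes. Hence, for every $J$,
\begin{equation}\label{eqX}
X-1+\sum_{1\le j<J}N^{-j}\,\mathbf P\mathcal L_jX=O(N^{A-J})\qquad\text{on }|w|\ge2,
\end{equation}
where the $\mathcal L_j$ are differential operators with coefficients in $\mathcal R$, and $A$ is independent of $J$.

The left side of \eqref{eqX} is holomorphic and $O(N^A)$ on $|w|\ge1-2\epsilon$. By the three circles theorem it is $O(N^{A-cJ})$ on $|w|\ge1-\epsilon$, with $c$ independent of $J$. Since $J$ is arbitrary, \eqref{eqX} holds on the unit circle, together with all derivatives. Iterating it gives $X\sim\sum_jN^{-j}X_j$ on $|w|\ge1$, where
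\[
X_0=1,\qquad X_j=-\sum_{i=1}^j\mathbf P\mathcal L_iX_{j-i}.
\]
The projection of an element of $\mathcal R$ is the sum of its principal parts in the unit disc. So $X_j$ has the stated form, and $X_j\circ\phi$ is holomorphic on $\overline\C\setminus\Sigma^*$.

Finally, $X\circ\phi-\sum_{j<J}N^{-j}X_j\circ\phi$ is $O(N^A)$ on compact subsets of $\overline\C\setminus\Sigma^*$, and $O(N^{-J})$ outside $\Omega$. By the two-constants theorem it is $O(N^{A-cJ})$ on each such compact set, with $c$ independent of $J$. As $J$ is arbitrary, the expansion follows.
\end{proof}

\subsection{The bound on the skeleton}

Fix $x\in\Sigma^*$ and put
\[
k(z)=e^{N(\bar xz-V(z))},\qquad m_x(z)=\re(x\bar z)-u(z)-u(x),\qquad \Phi_x(z)=W(z)+|z-x|^2 .
\]
Then $f\bar ke^{-N\cV}=\tilde f e^{N(x-z)\bar z}$. For $z\notin\inn\Omega$,
\begin{equation}\label{size}
|f\bar k|e^{-N\cV}\le\|f\|_{\hu}\,e^{Nu(x)}e^{N(m_x-W)},\qquad m_x-W=\tfrac12\big(W(x)-\Phi_x\big).
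\end{equation}

An \emph{enclosure} of $x$ is a compact set $G\supset\Omega$, lying in a fixed disc, such that $m_x\le1/N$ on $\partial G$. Given one, let
\[
\chi=(1-N\dist(\cdot,G))_+,\qquad \cA=\{0<\dist(\cdot,G)\le1/N\}.
\]
Since $m_x$ is locally Lipschitz, $\|1_\cA k\|_{\hu}\le Ce^{Nu(x)}$. Lemma \ref{lem:basic}(b) with $\beta=k\bar\partial\chi$ gives a function $v$ with
\begin{equation}\label{approx}
\chi k-v\in\cP_{n-1},\qquad \|v\|_{\hu}\le CN^2e^{Nu(x)} .
\end{equation}

Suppose that $\partial D$ is piecewise smooth, or that $\chi$ is supported in $\inn D$. The Cauchy--Pompeiu formula for $\chi\tilde fe^{N(x-z)\bar z}$ reads
\begin{equation}\label{CP}
\tilde f(x)=\frac N\pi\langle f,\chi k\rangle_D+I_1+I_2,
\end{equation}
where
\[
I_1=-\frac1\pi\int_D\frac{\tilde fe^{N(x-z)\bar z}\,\bar\partial\chi}{z-x}\,dA,\qquad
I_2=\frac1{2\pi i}\oint_{\partial D}\frac{\chi\tilde fe^{N(x-z)\bar z}}{z-x}\,dz .
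\]
By \eqref{size},
\begin{equation}\label{I1}
|I_1|\le CN\|f\|_{\hu}\,e^{Nu(x)}\sup_{\cA\cap D}e^{-NW}.
\end{equation}

\begin{proposition}\label{prop:key}
Let $\Sigma^*\subset\inn\Omega$ and let $D$ be admissible. Suppose that, for all large $n$, every $x\in\Sigma^*$ has an enclosure such that
\begin{equation}\label{rep}
\Big|\tilde f(x)-\frac N\pi\langle f,\chi k\rangle_D\Big|\le CN^A\|f\|_{\hu}\,e^{Nu(x)},\qquad f\in\cP_n .
\end{equation}
Then $Q_{n,n}$ has a full expansion.
\end{proposition}

\begin{proof}
Let $f=e^{Nc_0}Q_{n,n}$. By extremality, $\|f\|_D\le\|T_1\|_D\le C$, so $\|f\|_{\hu}\le CN^2$. By orthogonality and \eqref{approx},
\[
\langle f,\chi k\rangle_D=\langle f,v\rangle_D=O(N^4e^{Nu(x)}).
\]
Thus \eqref{rep} gives $\|f\|_u\le CN^A$, and Proposition \ref{prop:exp} applies.
\end{proof}

\section{The function $u$ for a monomial potential}\label{sec:geo}

Let $V$ be given by \eqref{mono}, with $0<t_0\le\tc$. Then $\psi^\sharp(w)=\psi(1/w)$ and
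\[
H(w)=t_0\log|w|+\frac{ar^2}{d+1}\re\big(w^{d+1}+dw^{-d-1}\big)+\frac{r^2(1+a^2)}2 .
\]
The functions $u$ and $W$ are invariant under the dihedral group generated by $z\mapsto\omega z$ and $z\mapsto\bar z$. So we mostly work in the sector $S=\{0\le\arg z\le\alpha\}$, which $\phi$ maps into itself. If $z'$ is the image of $z$ in $S$ under this group, then $\re z\le\re z'$.

For $0\le\theta\le\alpha$, put
\[
R(\theta)=\Big(\frac{a\sin d\theta}{\sin\theta}\Big)^{1/(d+1)},\qquad x(\theta)=\psi\big(R(\theta)e^{\pm i\theta}\big)=rR(\theta)\frac{\sin(d+1)\theta}{\sin d\theta}.
\]
The function $\lambda(t)=\log(t/\sin t)$ is a power series in $t^2$ with positive coefficients, and
\begin{equation}\label{lam}
(d+1)\log\frac\rho R=\lambda(d\theta)-\lambda(\theta),\qquad \log\frac{x^*}{x}=\log\frac\rho R+\lambda((d+1)\theta)-\lambda(d\theta).
\end{equation}
Hence $R$ and $x$ are decreasing, with $\rho-R\asymp x^*-x\asymp\theta^2$, and $x(\alpha)=0$. The boundary values of $\phi$ at $x(\theta)$ are $R(\theta)e^{\pm i\theta}$; compare \cite[Section 3.1]{KL}. For $0<\arg w\le\alpha$, the number $\psi(w)$ is real only if $|w|=R(\arg w)$.

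\subsection{The sign of $W$}

Write $\phi(z)=e^{t+i\vartheta}$. From $\partial W=\bar z-\xi_1$ we get
\begin{equation}\label{Wy}
\frac{\partial W}{\partial\im z}=4r(\sinh t\sin\vartheta+a\sinh dt\sin d\vartheta).
\end{equation}
The radial derivative of $W$ is $4r(\sinh t-a\sinh dt)$ for $\vartheta=0$, and $4r(\sinh t+a\sinh dt)$ for $\vartheta=\alpha$. Define $\tau\ge0$ by $a=\sinh\tau/\sinh d\tau$, and let
\[
x^\circ=\psi(e^\tau)=\psi(e^{-\tau}),\qquad \Pi=\{z:\re(\omega^\ell z)\le x^\circ\text{ for all }\ell\}.
\]
Then $W$ increases on $[\psi(1),x^\circ]$.

\begin{lemma}\label{lem:W}
We have $x^\circ\ge x_c$, with equality at the critical time, and $W>0$ on $\Pi\setminus\partial\Omega$. In particular, $D_0$ is admissible if $t_0<\tc$.
\end{lemma}

\begin{proof}
We have $x^\circ=r\sinh((d+1)\tau)/\sinh d\tau$. Since $\log(\sinh t/t)$ is convex,
\[
(x^\circ)^{d-1}=\frac{\sinh\tau\,\sinh^{d-1}((d+1)\tau)}{\sinh^d(d\tau)}\ge\frac{(d+1)^{d-1}}{d^d}=x_c^{d-1}.
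\]
From a point of $S\cap\Pi$ outside $\Omega$, move down, and then left along the real axis. From a point inside $\Omega$, move up, and then outward along $\arg z=\alpha$. In both cases $W$ decreases strictly until we reach $\partial\Omega$.
\end{proof}

Put $b_0=\psi(1/\rho)=r/\rho+r^d\rho^d$. This increases with $r$, so $x^*\le\psi(1)\le b_0\le x_c$. The function $\xi_1$ decreases on $[x^*,b_0]$ from $b_0$ to $x^*$. It increases on $[b_0,\infty)$, where its inverse is $\xi_2$. Moreover, $\xi_1(x)<x$ on $(\psi(1),x^\circ)$ and $\xi_1(x)>x$ beyond $x^\circ$.

It follows that $\xi_1<\xi_2$ on $(x^*,x^\circ)$ and $\xi_1>\xi_2$ on $(x^\circ,\infty)$, and that $\sigma\to+\infty$. So for $t_0<\tc$ the zero $x^{**}$ exists, is unique, and exceeds $x^\circ$. By \eqref{refl} at $w=\rho$ and differentiation,
\begin{equation}\label{sigma}
\sigma(x)=u(x)+u(\xi_2(x))-x\xi_2(x).
\end{equation}

\subsection{Enclosures}

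\begin{lemma}\label{lem:encl}
Let $x=x(\theta)$ and $R=R(\theta)$. Then
\[
m_x\big(\psi(e^{i\vartheta}/R)\big)\le-c\,(x\theta)^2(\vartheta-\theta)^2,\qquad 0\le\vartheta\le\alpha .
\]
Consequently $G=\C\setminus\psi(|w|>1/R)$ is an enclosure of $x$.
\end{lemma}

\begin{proof}
By continuity we may assume $0<\theta<\alpha$. The left side has the form
\begin{equation}\label{trig}
m(\vartheta)=x(c_1\cos\vartheta+c_2\cos d\vartheta)-c_3\cos(d+1)\vartheta+c_4,\qquad c_1\ge c,\quad c_2\ge0 .
\end{equation}
By \eqref{refl}, $m(\theta)=0$. Also $m'(\theta)=0$, because $\xi_1=x$ at $\psi(e^{i\theta}/R)$, so that this is a critical point of $m_x$. Therefore
\[
m'(\vartheta)=x\sin((d+1)\vartheta)\,\big(q(\theta)-q(\vartheta)\big),\qquad q(\vartheta)=\frac{c_1\sin\vartheta+dc_2\sin d\vartheta}{\sin(d+1)\vartheta}.
\]
The series for $\lambda$ gives $q'(\vartheta)\ge c\vartheta$. Thus $m$ is maximal at $\theta$, and $|q(\vartheta)-q(\theta)|\ge c\theta|\vartheta-\theta|$.

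For $s$ between $\theta$ and $(\theta+\vartheta)/2$, concavity gives $\sin(d+1)s\ge\frac12\sin(d+1)\theta\ge cx\theta$. Integrating $m'$ proves the bound. The rest of $\partial G$ is covered by $m_x(z)\le m_x(z')$.
\end{proof}

From now on we use this enclosure for $x\in[0,x^*]$, and its rotations on the other arms. The next lemma will control the boundary of the disc $D_0$.

\begin{lemma}\label{lem:ell}
Let $\ell(x)=\frac32(xx_c^2)^{2/3}-x_c^2$. For $x=x(\theta)$ we have $u(x)\ge\ell(x)+c\theta^4$.
\end{lemma}

\begin{proof}
Since $\lambda((d+1)\theta)\ge(1+2/d)\lambda(d\theta)$, the identities \eqref{lam} give $x^*/x\ge(\rho/R)^3$. Hence, on $(0,x^*)$,
\[
u'(x)=\frac rR\big(\cos\theta+aR^{d+1}\cos d\theta\big)\le\frac\rho Rb_0-c\theta^2\le x_c\Big(\frac{x_c}x\Big)^{1/3}-c\theta^2=\ell'(x)-c\theta^2 .
\]
On $[x^*,\psi(1)]$ we have $u'=\xi_1\le x_c\le\ell'$. At $\psi(1)$ we have $u=\psi(1)^2/2\ge\ell$, by the inequality of arithmetic and geometric means. Now integrate from $x$ to $\psi(1)$.
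\end{proof}

\subsection{Descent paths}

\begin{lemma}\label{lem:path}
Let $x>x^*$, or let $x=x_c$ at the critical time. Put $b=\xi_2(x)$ and $U(\zeta)=u(\zeta)-x\re\zeta$. There is a simple polygonal path $L$ from $b$ to infinity in $\mathcal Q=S\cap\{\re\zeta\ge b\}$ on which
\[
U(\zeta)\le U(b)-c|\zeta-b|^2 .
\]
It starts vertically, ends along $\arg\zeta=\alpha$, and does not return to the real axis.
\end{lemma}

\begin{proof}
We have $\xi_1(b)=x$ and $\xi_1'(b)>0$. At the critical time this derivative equals $1$, since $\xi_1(z)=z+O(|z-x_c|^{3/2})$. So the bound holds on a short vertical segment from $b$. On $[b,\infty)$ we have $U\ge U(b)$. Let $\mathcal C$ be the component of $\{U<U(b)\}\cap\mathcal Q$ adjacent to the segment.

If $\mathcal C$ were bounded, then $U|_{\mathcal Q}$ would have a local minimum in $\mathcal C$. This point is not real, and it is not interior because $U$ is harmonic. It is not on $\arg\zeta=\alpha$, where the angular derivative of $U$ is $x\im\zeta>0$. On the vertical side we would have $\im\xi_1=0$. But then $\xi_1=x(\theta)<x$ for some $\theta>0$, so $U$ decreases to the right. Hence $\mathcal C$ is unbounded.

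On a large circle, $U=\re V+O(|\zeta|)$, and the same holds for the angular derivative. So $\mathcal C$ contains the far part of the ray $\arg\zeta=\alpha$. Join the segment to this ray within $\mathcal C$. The bound holds near $b$ and near infinity, and by compactness on the rest of the path.
\end{proof}

\subsection{The cusps}

Let $t_0=\tc$, and put $\Lambda=1-\phi^{-d-1}=1/(r\phi')$. Then $|\Lambda|$ is bounded, and near the cusps it is comparable to the square root of the distance to them. Call a cut-off $D\supset\Omega$ \emph{critical} if it satisfies three conditions:
\begin{itemize}
\item $W>0$ on $D\setminus\partial\Omega$;
\item $\partial\Omega\cap\partial D$ consists of the cusps;
\item $D$ coincides near each cusp with $D_0$ or with $\Pi$.
\end{itemize}
By Lemma \ref{lem:W}, $D_0$ is critical.

\begin{lemma}\label{lem:cusp}
On a critical cut-off $D$ we have $W\ge c(|\phi|-1)^2|\Lambda|^2$. For $F$ bounded and holomorphic off $\Sigma^*$,
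\begin{equation}\label{limit}
N^{1/2}\|FE\|_D^2\to\sqrt{\pi/2}\int_{\partial\Omega}|F|^2\,|dz| .
\end{equation}
\end{lemma}

\begin{proof}
Away from the cusps, $W\sim2\dist(z,\partial\Omega)^2$ near $\partial\Omega$, and both statements are routine. Near $x_c$, put $s=t+i\vartheta=\log\phi$. Then $z-x_c=c_1s^2+O(s^3)$ with $c_1>0$, and $\xi_1=z+O(s^3)$. Thus
\begin{equation}\label{ucusp}
u(z)=\tfrac12\re z^2+O(|z-x_c|^{5/2}),
\end{equation}
and $W=8c_1^2t^2\vartheta^2+O(|s|^5)$. As $W$ is real analytic in $(t,\vartheta)$ and divisible by $t^2$,
\[
W=t^2\big(8c_1^2\vartheta^2+O(|s|^3)\big).
\]
In $D$ we have $\re z\le x_c$, so $|t|\le2|\vartheta|$. This gives the lower bound. In \eqref{limit}, substitute $t=t'/\sqrt N$. Near the cusp the integrand is dominated by $C\vartheta^2e^{-ct'^2\vartheta^2}$, which is integrable in $(t',\vartheta)$.
\end{proof}

\section{The subcritical case}\label{sec:sub}

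We prove the two main estimates of this section for all $t_0\le\tc$, because they are needed again in Section \ref{sec:crit}. For $x=x(\theta)$, set
\[
\varepsilon=1\quad(t_0<\tc),\qquad \varepsilon=\theta^{-2}e^{-cN\theta^8}\quad(t_0=\tc,\ \theta>0).
\]
At the critical time, $|\phi|-1\ge c\theta^2$ on $\partial G$ and outside $G$. Lemma \ref{lem:cusp} then gives $W\ge c\theta^8$ at all such points of a critical cut-off.

\subsection{Proof of Theorem \ref{thm:disc} for $t_0<\tc$}

\begin{lemma}\label{lem:disc}
For $f\in\cP_n$ and $x=x(\theta)$,
\[
\Big|\tilde f(x)-\frac N\pi\langle f,k\rangle_{D_0}\Big|+N\int_{D_0\setminus G}|f\bar k|e^{-N\cV}dA\le CN\varepsilon\|f\|_{\hu}\,e^{Nu(x)} .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $x>0$. Use \eqref{CP} with $\chi\equiv1$. The first term is then the modulus of
\[
\frac1{2\pi i}\oint_{|z|=x_c}\tilde f(z)\,e^{N(xx_c^2/z-x_c^2)}\,\frac{dz}{z-x}.
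\]
Move the contour to the radius $(xx_c^2)^{1/3}\in(x,x_c)$, and use $\hu\le|z|^2/2$ in $D_0$. This gives the bound $C(x_c-x)^{-1}\|f\|_{\hu}e^{N\ell(x)}$, and Lemma \ref{lem:ell} applies.

For the second term, $\Phi_x(z)\ge\Phi_x(z')$, so it suffices to consider $z\in S\cap D_0\setminus G$. Move from $z$ down, and then left along the real axis, until we reach a point $z_1\in\partial G\cap D_0$. By \eqref{Wy} and $x_c\le x^\circ$, the function $\Phi_x$ decreases along the way. Hence
\[
(m_x-W)(z)\le(m_x-W)(z_1)\le-W(z_1),
\]
and \eqref{size} completes the proof.
\end{proof}

For $t_0<\tc$ this gives \eqref{rep}, so Proposition \ref{prop:key} proves the subcritical part of Theorem \ref{thm:disc}.

\subsection{Proof of Theorem \ref{thm:cut}}

(a) By \eqref{size} and \eqref{C}, $|I_2|\le C\|f\|_{\hu}e^{Nu(x)}$. Together with \eqref{I1} this gives \eqref{rep}.

(b) and (c). We first find a set $K$, with closure disjoint from $\Omega$, and a point $z_1$ with two properties:
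\begin{itemize}
\item $\Phi_x$ attains its minimum on $\overline K$ only at $z_1$, and $\Phi_x(z_1)<W(x)$;
\item near $z_1$, the set $K$ is a sector of opening less than $\pi$, along both edges of which $\Phi_x$ has positive derivative.
\end{itemize}
In (b), $\Delta\Phi_x=8$, so there is $z_1$ arbitrarily close to $z$ with $\nabla\Phi_x(z_1)\ne0$. A small triangle with vertex $z_1$, opening in the direction of the gradient, will do.

In (c), take $x=x^*$. Since $\xi_1>\psi(1)$ on $(x^*,\psi(1))$,
\[
W(x^*)=2\int_{x^*}^{\psi(1)}(\xi_1(s)-s)\,ds>(\psi(1)-x^*)^2=\Phi_x(\psi(1)).
\]
Choose $z_1$ slightly to the right of $\psi(1)$. Then $\Phi_x'>0$ on $[z_1,x_c]$. Let $K$ be the part of $D_0$ covered by a thin open wedge $|\arg(z-z_1)|<\epsilon$ and its rotations by powers of $\omega$. The set $D_0\setminus K$ is a closed Jordan domain with the required symmetries.

Now let $D=D_0\setminus K$. Let $f$ and $f_0$ be $e^{Nc_0}$ times the monic orthogonal polynomials for $D$ and $D_0$. Both have $\hu$-norm $O(N^2)$, and
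\[
\|f-f_0\|_D^2=\langle f_0,f-f_0\rangle_K=O(e^{-cN}).
\]
By Lemma \ref{lem:basic}(a) and Theorem \ref{thm:disc}, $f/E\to(r\phi')^{1/2}$ uniformly on $K$. Lemma \ref{lem:disc}, orthogonality on $D$, and \eqref{approx} give
\[
\tilde f(x)=\frac N\pi\int_K\tilde f(z)e^{N(x-z)\bar z}dA+O(N^Ae^{Nu(x)}).
\]

Near $z_1$ the integrand is $(r\phi')^{1/2}e^{N\Psi}(1+o(1))$, where $\Psi$ is smooth and $\re\Psi=u(x)+\frac12(W(x)-\Phi_x)$. Substitute $z=z_1+(s_1e_1+s_2e_2)/N$, where $e_1,e_2$ are the directions of the edges. By dominated convergence, the integral is asymptotic to a nonzero multiple of $N^{-2}e^{N\Psi(z_1)}$. Therefore
\[
\lim_{n\to\infty}\frac1n\log|Q_{n,n}(x)|=\re g(x)+\frac{W(x)-\Phi_x(z_1)}{2t_0}>\re g(x).
\]
The zeros lie in the convex hull of $D$, by Fej\'er's theorem. If a subsequence of $\nu(Q_{n,n})$ tended to $\mu^*$, then the principle of descent \cite[Theorem I.6.8]{ST} would bound this limit by $\re g(x)$. This is a contradiction. \qed

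\subsection{The form on the star as a perturbation}

Let $\hat x>x^*$ if $t_0<\tc$, and $\hat x=x_c$ if $t_0=\tc$. Take the path $L$ of Lemma \ref{lem:path} for $x=b=x^\circ$. Let $L'$ be its part up to the first point on $\arg\zeta=\alpha$. The dihedral images of $L'$ bound a closed Jordan domain $D_\star\supset\Pi$.

Put $\Theta(z,\zeta)=u(z)+u(\zeta)-\re(z\bar\zeta)$. For $z,\zeta\in L$, both $z-b$ and $\zeta-b$ lie in the first quadrant. So $\re(z\bar\zeta)\ge b\re z+b\re\zeta-b^2$, and
\begin{equation}\label{Theta}
\Theta(z,\zeta)\le U(z)+U(\zeta)+b^2\le-W(b)-c|z-b|^2-c|\zeta-b|^2 .
\end{equation}
In particular $W(z)=-\Theta(z,z)>0$ on $L\setminus\{b\}$. Every point of $D_\star\cap S$ with real part greater than $b$ lies vertically above a point of $L'$. By \eqref{Wy} and Lemma \ref{lem:W}, $D_\star$ is admissible for $t_0<\tc$ and critical for $t_0=\tc$.

Green's theorem in the sectors $2\ell\alpha<\arg z<2(\ell+1)\alpha$ of $D_\star$, as in \cite[Proposition 1.1]{KL}, gives $B=\langle\cdot,\cdot\rangle_{D_\star}+\cT$, where
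\begin{equation}\label{tail}
\cT(f,h)=\frac1{2i}\bigg(\oint_{\partial D_\star}dz\int_{\bar z}^\infty ds+\sum_{\ell=0}^d\int_{\omega^\ell x^\circ}^{\omega^\ell\hat x}dz\int_{\Gamma_{-\ell}}ds\bigg)\tilde f(z)\,\overline{\tilde h(\bar s)}\,e^{-Nzs}.
\end{equation}
In the first integral, $\zeta=\bar s$ goes from $z$ to infinity along the bisector of the sector containing $z$. We let it follow the image of $L$ on which $z$ lies.

In the second integral, for $z=x>0$, we take $\Gamma_0$ to be the path of Lemma \ref{lem:path} for this $x$, together with its conjugate. We rotate it for the other arms. On this path $\Theta\le\sigma(x)-c|\zeta-\xi_2(x)|^2$, by \eqref{sigma}. If $\hat x<x^{**}$, then $\sigma(x)<0$, and the same path gives $\Theta\le-c(1+|\zeta|^2)$ for all nearby $x$. So finitely many paths suffice.

With the paths fixed, $\cT(f,h)$ and $B(f,h)$ make sense for nonholomorphic $h$. Write $|\cT|(f,h)$ for \eqref{tail} with absolute values inside. Its integrand is $|f/E|(z)\,|h/E|(\zeta)\,e^{N\Theta}$, and $\zeta\notin\inn\Omega$. Hence
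\begin{equation}\label{Tsmall}
|\cT|(f,h)\le Ce^{-cN}\|f\|_u\|h\|_{\hu}\qquad\text{if }t_0<\tc,\ x^*<\hat x<x^{**}.
\end{equation}

Now take $h=\chi k$. The integrand of \eqref{tail} becomes $\tilde f(z)\chi(\bar s)e^{N(x-z)s}$. Integrate by parts in $s$. The only endpoint term is at $s=\bar z$, and its contribution to $\frac N\pi\cT(f,\chi k)$ is exactly $I_2$. So the boundary term in \eqref{CP} cancels, and
\begin{equation}\label{repstar}
\Big|\tilde f(x)-\frac N\pi B(f,\chi k)\Big|\le|I_1|+\frac{CN}{\min(\hat x,x^\circ)-x}\,|\cT|(f,1_\cA k),\qquad 0\le x<x^*.
\end{equation}

\subsection{Proof of Theorem \ref{thm:star}(a) and (b)}

(a) Let $D=D_\star$, and let $f\in\cP_n$ satisfy $B(f,\cP_{n-1})=0$. Then $B(f,\chi k)=B(f,v)$. Combining \eqref{approx}, \eqref{I1}, \eqref{Tsmall} and \eqref{repstar} on all arms gives
\[
\|f\|_u\le CN^A\big(\|f\|_{\hu}+e^{-cN}\|f\|_u\big).
\]
For large $n$ the last term is absorbed, so $\|f\|_u\le CN^A\|f\|_D$. By \eqref{Tsmall} and Lemma \ref{lem:basic}(a),
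\begin{equation}\label{almost}
|\langle f,h\rangle_D|=|\cT(f,h)|\le Ce^{-cN}\|f\|_D\|h\|_D,\qquad h\in\cP_{n-1}.
\end{equation}
If $f\in\cP_{n-1}$, then $h=f$ gives $f=0$. So $P_{n,n}$ exists and is unique. For $f=e^{Nc_0}P_{n,n}$, the choice $h=f-T_1$ gives $\|f\|_D\le C$. Proposition \ref{prop:exp} now applies.

(b) Suppose that \eqref{SA} holds along a subsequence, and let $f=e^{Nc_0}P_{n,n}$. The maximum principle in small neighborhoods of $\Sigma^*$ gives $\|f\|_{\hu}\le\|f\|_u\le e^{o(N)}$. Take $h=T_F\in\cP_{n-1}$ with $F=\phi^{-d-1}$. Then $\langle f,h\rangle_{D_\star}$ and the first integral in \eqref{tail} are at most $e^{o(N)}$.

In the second integral, apply the saddle point method at $s=\xi_2(x)$, using \eqref{trial} and Lemma \ref{lem:path}. For $x\in[x^\circ,\hat x]$, the inner integral is
\[
iN^{-1/2}(\gamma(x)+o(1))\,e^{N\sigma(x)},
\]
uniformly in $x$, with $\gamma$ positive and continuous. All arms have the same leading term. Since $\sigma(\hat x)>0$, the sum is exponentially large. This contradicts $B(f,h)=0$. \qed

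\section{The critical case}\label{sec:crit}

Let $t_0=\tc$. We prove Theorem \ref{thm:star}(c) and the critical part of Theorem \ref{thm:disc} together. For the former, $D=D_\star$ and $\cT$ is given by \eqref{tail}, where the second integral is absent. For the latter, $D=D_0$ and $\cT=0$. In both cases we write $B=\langle\cdot,\cdot\rangle_D+\cT$.

\subsection{The perturbation is small}

The next lemma rests on the fact that the density is small at a cusp; compare \cite{AKMW}.

\begin{lemma}\label{lem:Tcrit}
For $f,h\in\cP_n$ we have $|\cT|(f,h)\le CN^{-1/10}(\log N)^2\,\|f\|_D\|h\|_D$.
\end{lemma}

\begin{proof}
Let $D=D_\star$ and $\|f\|_D=1$. Put $f_1=\tilde fe^{-Nz^2/2}$, so that $|f|^2e^{-N\cV}=|f_1|^2e^{-2N(\im z)^2}$. Let $l=N^{-2/5}$. Near $x_c$ we have $(\im z)^2=O(|z-x_c|^3)$ in $\Omega$, so \eqref{ucusp} also holds for $\hu$. By Lemma \ref{lem:basic}(a), $|f_1|\le CN^2$ on $|z-x_c|\le l$. Hence a Taylor polynomial $p$ of degree $m=O(\log N)$ satisfies $|f_1-p|\le1$ on $|z-x_c|\le l/2$.

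There is $y\in[0,N^{-1/2}]$ such that $\int_I|p|^2|dz|\le CN^{1/2}$ on the segment $I=[x_c-l/4,x_c]+iy$. We use the classical inequalities of Nikolskii and Bernstein:
\[
\max_I|p|^2\le\frac{(m+1)^2}{|I|}\int_I|p|^2|dz|,\qquad |p(z)|\le e^{Cm\sqrt{\dist(z,I)/|I|}}\max_I|p| .
\]
Together with \eqref{ucusp}, they give $|f/E|^2\le CN^{9/10}(\log N)^2$ within distance $N^{-1/2}\log N$ of $x_c$. The same holds at the other cusps, and for $h$.

By \eqref{Theta}, the integral of $e^{N\Theta}$ is $O(1/N)$. The part where $z$ or $\zeta$ is farther than $N^{-1/2}\log N$ from the cusp contributes $O(N^Ae^{-c\log^2N})$.
\end{proof}

Thus $B$ is nondegenerate on $\cP_{n-1}$ for large $n$, which gives existence and uniqueness. Let $f$ be $e^{Nc_0}$ times the monic polynomial with $B(f,\cP_{n-1})=0$. If $T\in\cP_n$ has the same leading coefficient, then $B(f,f-T)=0$ gives
\begin{equation}\label{extr}
\|f\|_D\le(1+o(1))\|T\|_D .
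\end{equation}

\subsection{Trial polynomials}

Let $F=\Lambda^{18}p(1/\phi)$, where $p$ is a fixed polynomial with $p(0)=1$. Put $\chi_0=\min(1,N\dist(\cdot,\Sigma^*))$. On $\Sigma^*$ we have $1-|\phi|\ge c|\Lambda|^2$, so $W\ge c|\Lambda|^6$ by Lemma \ref{lem:cusp}. Within distance $1/N$ of $\Sigma^*$, it follows that
\[
|F|e^{N(u-\hu)}\le C\sup_{s>0}\,(s+N^{-1/2})^{18}e^{-cNs^6}\le CN^{-3}.
\]
Lemma \ref{lem:basic}(b) with $\beta=FE\,\bar\partial\chi_0$ gives $T_F\in\cP_n$, with the same leading coefficient as $f$, such that
\begin{equation}\label{trialc}
\|T_F-FE\|_{\hu}\le C/N .
\end{equation}

The function $(1-w^{-d-1})^{37/2}$ is outer in $|w|>1$, and $|dz|=r|\Lambda|\,|dw|$ on $\partial\Omega$. By Beurling's theorem \cite{Du}, the infimum over $p$ of $\int_{\partial\Omega}|F|^2|dz|$ is $2\pi r$. So \eqref{limit}, \eqref{extr} and \eqref{trialc} give
\begin{equation}\label{upper}
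\limsup_{n\to\infty}N^{1/2}\|f\|_D^2\le2\pi r\sqrt{\pi/2}.
\end{equation}

\subsection{A bound on the star that is independent of $n$}

\begin{lemma}\label{lem:normal}
For $x=x(\theta)$ with $0<\theta<\alpha$, and $\delta=x\theta$, we have $|f/E|(x)\le C\delta^{-A}$.
\end{lemma}

\begin{proof}
Outside $G$, the distance to the cusps is at least $c\theta^4$. So $\Theta\le-c\theta^8$ when $\zeta\in\cA$, by \eqref{Theta}. Use Lemma \ref{lem:disc} for the disc, and \eqref{I1} and \eqref{repstar} for the star. For any $v$ with $\chi k-v\in\cP_{n-1}$, we obtain
\begin{equation}\label{crit}
|f/E|(x)\le\frac N\pi|B(f,v)|\,e^{-Nu(x)}+CN^A\varepsilon .
\end{equation}
The last term is at most $C\delta^{-A}$, because $\theta\ge c\delta$ and $N^Ae^{-cN\theta^8}\le C\theta^{-8A}$. If $\delta\le N^{-1/40}$, take $v$ from \eqref{approx}. The first term is then $O(N^A)$, which is also at most $C\delta^{-A}$ for a larger $A$.

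Suppose that $\delta>N^{-1/40}$, and let $T=T_F$ with $F=\Lambda^{18}$. On $\cA$ we have $|\Lambda|\ge c\theta^2$, so $|T/E|\ge c\theta^{36}$ by \eqref{trialc}. Put
\[
\beta=\frac{k\,\bar\partial\chi}T,\qquad v(\zeta)=\frac{T(\zeta)}\pi\int_\cA\frac{\beta(z)}{\zeta-z}\,dA(z).
\]
Then $\bar\partial v=k\bar\partial\chi$ and $v=O(\zeta^{n-1})$, so $\chi k-v\in\cP_{n-1}$.

The set $\cA$ is covered by discs of radius $C/N$ centered at the points $\psi(e^{ij/N}/R)$, $0\le j\le2\pi N$. Summing the Gaussian bound of Lemma \ref{lem:encl} over these discs gives
\[
\int|\beta|\,dA\le C\delta^{-A}N^{-1/2}e^{Nu(x)},\qquad \sup|\beta|\le C\delta^{-A}Ne^{Nu(x)} .
\]
Let $G'=\C\setminus\psi\big(|w|>(1+1/R)/2\big)$. Since $|\psi'|\ge c\theta^2$ on $|w|=1/R$, Koebe's theorem gives $\dist(G',\cA)\ge c\theta^4$. Hence
\[
|v/T|\le C\delta^{-A}N^{-1/2}e^{Nu(x)}\ \text{ on }G',\qquad |v/T|\le C\delta^{-A}Ne^{Nu(x)}\ \text{ on }\C .
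\]

Split $B(f,v)$ according to whether the argument of $v$ lies in $G'$. We have $\|f\|_D\|T\|_D\le CN^{-1/2}$. By Cauchy--Schwarz and Lemma \ref{lem:Tcrit}, the part in $G'$ is at most $C\delta^{-A}N^{-1}e^{Nu(x)}$. On the other part, $W\ge c\theta^8$ and $\Theta\le-c\theta^8$, so it is at most $C\delta^{-A}N^Ae^{-cN\theta^8}e^{Nu(x)}$. Inserting both bounds in \eqref{crit} proves the lemma.
\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{thm:disc} and \ref{thm:star}}

The function $z\Lambda/\phi$ is bounded, holomorphic and zero-free on $\overline\C\setminus\Sigma^*$. At $x(\theta)$ its modulus is at most $Cx\theta$. By Lemma \ref{lem:normal} on all arms and the maximum principle, there is an integer $A$ with
\[
|f/E|\le C\,|z\Lambda/\phi|^{-A}\qquad\text{on }\overline\C\setminus\Sigma^* .
\]
So the functions $f/E$ form a normal family. Write a limit function as $\Lambda^{-1/2}X(\phi)$. Then $X(\infty)=1$. On $|w|>1$, the function $X$ is a bounded function divided by a bounded outer function.

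The convergence is uniform near each point of $\partial\Omega$ other than the cusps. Fatou's lemma and \eqref{upper} therefore give
\[
\int_{|w|=1}|X|^2|dw|\le2\pi .
\]
By Smirnov's theorem \cite{Du}, $X$ belongs to $H^2$ of the exterior disc. Since $X(\infty)=1$, Parseval's identity forces $X\equiv1$. Hence $f/E\to\Lambda^{-1/2}=(r\phi')^{1/2}$. \qed

\section{Proof of Theorem \ref{thm:gen}}\label{sec:tree}

By \cite[Theorem 2.5 and its proof]{El}, in our normalization of the $t_k$, the droplet for small $t_0$ is bounded by an analytic curve, with
\begin{equation}\label{param}
\psi(w)=rw+\sum_{0\le j<\deg V}r^j\big(\bar t_{j+1}+O(r^2)\big)w^{-j},\qquad t_0\sim(1-|t_2|^2)r^2 .
\end{equation}
In this section $d+1\ge2$ denotes the order of vanishing of $V$ at $0$. After a rotation, $t_{d+1}>0$.

We show that for small $r$ the cut-off is admissible, that a skeleton exists in $\inn\Omega$, and that each of its points has enclosures inside a fixed compact subset of $\inn D$. Then $I_2=0$ in \eqref{CP}, and the theorem follows from \eqref{I1} and Proposition \ref{prop:key}.

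\subsection{Admissibility}

Outside $\Omega$, the function $u-\re V-t_0\log|\phi|$ is bounded and harmonic, with boundary values $O(r^2)$. Since $\cV\ge c|z|^2$ on $D$, we get $W>0$ on $D\cap\{|\phi|\ge M\}$ for a large fixed $M$.

On $1\le|w|\le M$, the function $r^{-2}W\circ\psi$ converges in $C^2$ to the corresponding function $W_0$ for the ellipse $w+t_2/w$. With $w=e^{t+i\vartheta}$ and $t\ge0$,
\[
\partial_tW_0=2(e^{2t}-1)+2t_2^2(1-e^{-2t})-4t_2\sinh2t\cos2\vartheta\ge4(1-t_2)^2\sinh t .
\]
All these functions vanish with their gradients on $|w|=1$. So $W>0$ on $D\setminus\Omega$ for small $r$.

\subsection{The tree}

Let $\kappa=(t_{d+1}r^{d-1})^{1/(d+1)}$, and put
\[
Z_r(w)=\frac{\psi(\kappa w)}{r\kappa},\qquad \Xi_r(w)=\frac\kappa r\psi^\sharp(\kappa w),\qquad H_r=\re\int_1^w\Xi_r\,dZ_r .
\]
Up to a constant, $H_r(w)=r^{-2}H(\kappa w)$. By \eqref{param}, as $r\to0$,
\[
Z_r\to Z_0=w+w^{-d},\qquad \Xi_r\to\Xi_0=w^{-1}+t_2^2w
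\]
locally uniformly on $\C\setminus\{0\}$. Here $t_2=0$ unless $d=1$. Also $Z_r-Z_0\to0$ uniformly on $|w|\ge1/2$.

Let $\Sigma_0$ be the star of $Z_0$, parametrized as in Section \ref{sec:geo} with $r$ and $a$ replaced by $1$. It is a segment if $d=1$. Let $\phi_0$ be the exterior inverse of $Z_0$, and let $u_0=H_0\circ\phi_0$. Outside any neighborhood of $\Sigma_0$, Rouch\'e's theorem gives an inverse $\phi_r$ of $Z_r$ that tends to $\phi_0$. It continues the rescaled map $\phi$.

Near a point $y_0\in\Sigma_0$, let $w_i(y)$ be the solutions of $Z_r(w)=y$ that are close to the boundary values of $\phi_0$ at $y_0$. Put $h_i=H_r(w_i)$, so that $\nabla h_i=\overline{\Xi_r(w_i)}$. We define $\Sigma_r$ and $\phi_r$ near $y_0$ in three cases.

\emph{An interior point of an arm.} There are two solutions. For $r=0$, the normal derivative of $h_1-h_2$ is $2(1-t_2^2)\sin\theta/R>0$, and $u_0=\max(h_1,h_2)$. For small $r$, let $\Sigma_r$ be the analytic arc $\{h_1=h_2\}$. On each side let $\phi_r$ be the solution with the larger $h_i$. This case includes the midpoint when $d=1$.

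\emph{A tip.} The map $Z_r$ has a simple critical point nearby, at which $\Xi_r'\ne0$. Hence $h_1-h_2=\pm\re\lambda_r^{3/2}$, where $\lambda_r$ is a local conformal coordinate that tends to $\lambda_0$, and $\Sigma_0=\{\lambda_0\le0\}$. Let $\Sigma_r=\{\lambda_r\le0\}$, and let $\phi_r$ be the branch on its complement that tends to $\phi_0$.

\emph{The center, when $d\ge2$.} There are $d+1$ solutions. For $r=0$, the gradients $e_i=\nabla h_i(0)$ are the roots of $e^{d+1}=-1$. By symmetry, in a small disc $\mathcal D$, the function $h_i$ is the strict maximum exactly in the sector between the arms that contains $e_i$. For small $r$, let $\Sigma_r\cap\mathcal D$ be the set where $\max_ih_i$ is attained more than once. Elsewhere in $\mathcal D$, let $\phi_r$ be the maximizing solution.

These definitions agree on overlaps for small $r$. The function $u_r=H_r\circ\phi_r$ is continuous, and away from the tips it is locally a maximum of harmonic functions. So it is subharmonic.

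It remains to see that $\Sigma_r$ is a tree. In $\mathcal D$ it is a semianalytic subset of the smooth curves $h_i=h_j$, hence a finite union of analytic arcs. Moving in the direction $e_i$ increases every $h_i-h_j$ with $j\ne i$. So every point of $\mathcal D\setminus\Sigma_r$ can be joined to $\partial\mathcal D$ without meeting $\Sigma_r$, and there are no cycles.

By the maximum principle for $h_j-h_i$, no component of $\Sigma_r$ lies inside $\mathcal D$. The $d+1$ arcs of $\partial\mathcal D\setminus\Sigma_r$ have different maximizing indices, so no cross-cut avoiding $\Sigma_r$ separates the arms. Thus $\Sigma_r$ is connected, and $\Sigma^*=r\kappa\Sigma_r$ is a skeleton. It lies in $\inn\Omega$, because the rescaled droplets exhaust $\C$ if $d\ge2$, and tend to an ellipse with foci $\pm2$ if $d=1$.

\subsection{The enclosures}

Let $x=r\kappa y$ with $y\in\Sigma_r$. By \eqref{refl}, for $\kappa|w|<1$,
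\[
r^{-2}m_x\Big(\psi\big(1/(\kappa\bar w)\big)\Big)=M_r(y,w):=H_r(w)+\re\big((y-Z_r(w))\,\Xi_r(w)\big)-u_r(y).
\]
The critical points of $M_r(y,\cdot)$ are the zeros of $(y-Z_r)\Xi_r'$.

Fix $y_0\in\Sigma_0$, say $y_0=x(\theta)$, and let $\gamma$ be the circle $|w|=R(\theta)$. On $\gamma$, the function $M_0(y_0,\cdot)$ has the form \eqref{trig}, and it vanishes with its derivative at $\vartheta=\theta$. The proof of Lemma \ref{lem:encl} gives $M_0(y_0,\cdot)\le0$ on $\gamma$.

The only critical points on $\gamma$ are the boundary values of $\phi_0$ at $y_0$. Indeed, $\Xi_0'\ne0$ on $\gamma$, and $Z_0(w)=y_0$ forces $|w-y_0|=R^{-d}$ there. Choose a small $\eta$ such that the annulus $||w|-R|\le2\eta$ contains no other critical point, and lies in a compact subset of $0<\kappa|w|<1$ for small $r$.

For $(r,y)$ close to $(0,y_0)$ with $y\in\Sigma_r$, we then have the following:
\begin{itemize}
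\item the critical values in the annulus are the numbers $h_i(y)-u_r(y)\le0$;
\item $|\nabla M_r|\ge c$ on the collars $\eta\le||w|-R|\le2\eta$;
\item $M_r\le o(1)$ on $\gamma$, as $(r,y)\to(0,y_0)$.
\end{itemize}
Let each point of $\gamma$ flow along $-\nabla M_r/|\nabla M_r|^2$ for the time $(M_r-1/N)_+$. The moving points stay at positive levels, so they meet no critical point. They cannot cross a collar, since that takes time at least $c\eta$. We obtain a closed curve in the annulus, homotopic to $\gamma$, on which $M_r\le1/N$. By compactness of $\Sigma_0$, one bound on $r$ works for all $y\in\Sigma_r$ and all $N$.

The image of this curve under $w\mapsto\psi(1/(\kappa\bar w))$ lies outside $\Omega$ and winds once around it. On the image, $m_x\le r^2/N\le1/N$ and $|z|\le Cr/\kappa=O(r^{2/(d+1)})$. Let $G$ be the closure of the component of its complement that contains $\Omega$. Then $G$ is an enclosure of $x$, and for small $r$ it lies in a fixed compact subset of $\inn D$. This completes the proof. \qed

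\end{document}
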